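# Metric completions of hereditary derived categories: all representation types and all metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the completion, in Neeman's sense, of $D^b(\operatorname{mod}A)$ for every finite dimensional hereditary algebra $A$ over any field and every metric. The completion is always a thick subcategory of the Verdier quotient by the objects of length zero. For good metrics it is a union of explicit quotients of perpendicular categories. The same holds for smooth projective curves of any genus, weighted projective lines of any type, and Dedekind domains. We also show that the dichotomy known in tame type fails in wild type.

## 1. Introduction

### 1.1 Setting

Let $k$ be a commutative ring and $\mathcal G$ a $k$-linear, locally noetherian Grothendieck category with $\operatorname{Ext}^2=0$. Let $\mathcal H$ be its subcategory of noetherian objects, and put $\mathcal D=D^b(\mathcal H)\subseteq D(\mathcal G)$. The main example is $\mathcal G=\operatorname{Mod}A$, $\mathcal H=\operatorname{mod}A$.

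Subcategories are full and replete. We write $\mathcal X*\mathcal Y$ for the objects $Z$ in a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. We write $\overline{\mathcal X}$ for the closure of $\mathcal X$ under direct summands. Perpendicular categories $\mathcal X^\perp$ are taken in $D(\mathcal G)$ and with respect to **all shifts**. An object of $\mathcal G$ is *countably generated* if it is the union of a sequence of noetherian subobjects. A thick subcategory is *countably generated* if countably many objects generate it.

A *metric* on $\mathcal D$ is a chain $B_1\supseteq B_2\supseteq\cdots$ of extension-closed subcategories containing $0$. It is *good* if $\Sigma^{\pm1}B_{n+1}\subseteq B_n$ for all $n$, and *additive* if $B_n=\overline{B_n}$ for all $n$.

A sequence $E_1\to E_2\to\cdots$ in $\mathcal D$ is *Cauchy* ("good Cauchy" in [M1]) if, for all $n$ and $j$, we have $\Sigma^j\operatorname{cone}(E_m\to E_{m'})\in B_n$ whenever $m'\ge m\gg0$. An object $X\in D(\mathcal G)$ is *compactly supported* if for each $j$ there is $n$ with $\operatorname{Hom}(\Sigma^jB_n,X)=0$. Put
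$$\mathfrak S=\{\text{compactly supported homotopy colimits of Cauchy sequences}\}\subseteq D(\mathcal G).$$
The category $\mathcal D$ consists of the compact objects of $D(\mathcal G)$. In this situation Neeman proved that $\mathfrak S$ is a triangulated subcategory of $D(\mathcal G)$, triangle equivalent to the metric completion of $\mathcal D$ ([N1, Example 3.6, Theorem 3.15]; see also [M1, §2.4]). We call $\mathfrak S$ the completion.

### 1.2 Previous results

For a good metric let $\mathcal B$ be the thick subcategory generated by $\bigcap_nB_n$. The best previous classification results are due to Matoušek.

* For $A$ hereditary of finite representation type, $\mathfrak S=\mathcal D\cap\mathcal B^\perp$ [M1, Theorem 1.1].
* For additive good metrics and connected tame hereditary algebras over an algebraically closed field, there is a dichotomy. Either $\mathfrak S$ is the bounded derived category of the universal localisation at $\mathcal B$, or it consists of the regular objects of $\mathcal D\cap\mathcal B^\perp$. An analogous statement holds for Dedekind domains [M2, Theorem 1.1].
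* A dichotomy of the same kind holds for additive good metrics and weighted projective lines of domestic or tubular type [M3].
* For the *constant* metric given by a thick subcategory of a triangulated category, the completion embeds in the Verdier quotient. It is the whole quotient if the category is Hom-finite and the subcategory is countably generated [M3, Theorem 1.2].

Cummings and Gratz [CG] computed completions for aisle metrics in general, and for coaisle metrics on discrete cluster categories. These results leave open the classification for wild algebras, wild weighted projective lines and curves of positive genus. They also leave open the non-additive and non-good metrics in tame type.

### 1.3 New results

We use one finiteness condition.

**(F)** The $k$-module $\operatorname{Ext}^1(V,M)$ has finite length for all $V,M\in\mathcal H$. Moreover, if $\mathcal V,\mathcal M\subseteq\mathcal H$ satisfy $\operatorname{Hom}(\mathcal V,\mathcal M)=0$, then the functions $\operatorname{length}\operatorname{Ext}^1(-,M)$ on $\mathcal V$, for $M\in\mathcal M$, span a finite dimensional $\mathbb Q$-vector space.

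Condition (F) holds for **every finite dimensional hereditary algebra, every smooth projective curve and every weighted projective line**. In these cases the functions are $-\chi(-,M)$, and the Euler form $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ has finite rank.

It also holds for a Dedekind domain $k$. There $\operatorname{Hom}(V,M)=0$ forces the torsion parts of $V$ and $M$ to have disjoint supports, so $\operatorname{length}\operatorname{Ext}^1(V,M)=\operatorname{length}(V_{\rm tors})\cdot\operatorname{rank}M$.

For an arbitrary metric put
$$\mathcal B_0=\bigcap_{n\ge 1,\ j\in\mathbb Z}\Sigma^jB_n,\qquad \mathcal B=\overline{\mathcal B_0}.$$
Then $\mathcal B_0$ is triangulated and $\mathcal B$ is thick. For a good metric, $\mathcal B_0=\bigcap_nB_n$. Let $L:D(\mathcal G)\to\mathcal B^\perp$ be the localisation functor. It induces an equivalence $\mathcal D/\mathcal B\simeq L(\mathcal D)$.

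**Theorem A.** *Assume (F). For every metric on $\mathcal D$,*
$$\mathfrak S=\{X\in L(\mathcal D): X\text{ is compactly supported and every }H^iX\text{ is countably generated}\}.$$
*The completion is idempotent complete and is equivalent to a thick subcategory of $\mathcal D/\mathcal B$.*

For a good metric the answer can be expressed inside $\mathcal D$. Put
$$\mathcal T_n=\operatorname{thick}\{H^0Z:Z\in B_n\}.$$
This is a descending chain with intersection $\mathcal B$ (Lemma 5). Every descending chain of thick subcategories arises in this way, since it is itself a good metric.

Call a pair $(\mathcal Q,\mathcal P)$ of thick subcategories of $\mathcal D$ a *splitting* if

* $\operatorname{Hom}(\mathcal Q,\mathcal P)=0$ and $\mathcal Q*\mathcal P=\mathcal T_n$ for some $n$, and
* $\mathcal P$ is countably generated and contained in $\mathcal B$.

**Theorem B.** *Assume (F). For every good metric on $\mathcal D$,*
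$$\mathfrak S=\bigcup_{\text{splittings }(\mathcal Q,\mathcal P)}L(\mathcal D\cap\mathcal Q^\perp),\qquad\text{where}\qquad L(\mathcal D\cap\mathcal Q^\perp)\simeq(\mathcal D\cap\mathcal Q^\perp)/\mathcal P .$$
*In particular $\mathfrak S$ depends only on the chain $(\mathcal T_n)$, and is unchanged when the balls are closed under summands.*

Section 6 recovers the finite type theorem and extends the tame dichotomy to all fields and all good metrics. Section 7 shows that the dichotomy fails for the 3-Kronecker algebra. It also shows that Theorem A fails without (F), and fails in global dimension two.

The main step is Proposition 7. Cones in a Cauchy sequence are only increasingly small, and need not lie in $\mathcal B$. We use (F) to show that a compactly supported limit is nevertheless the limit of a sequence with all cones in $\mathcal B$.

## 2. Wide subcategories and localisation

We use the following standard facts.

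* Every $X\in D(\mathcal G)$ is isomorphic to $\bigoplus_i\Sigma^{-i}H^iX$ [K, Proposition 4.4.15]. For $V\in\mathcal H$,
$$\operatorname{Hom}(\Sigma^{-i}V,X)\cong\operatorname{Hom}(V,H^iX)\oplus\operatorname{Ext}^1(V,H^{i-1}X).\tag{1}$$
* The map $\mathcal P\mapsto\mathcal P\cap\mathcal H$ is a bijection from thick subcategories of $\mathcal D$ to *wide* subcategories of $\mathcal H$, that is, those closed under kernels, cokernels and extensions. An object of $\mathcal D$ lies in $\mathcal P$ exactly when its cohomology objects do [B, Theorem 5.1].
* Let $\mathcal P\subseteq\mathcal D$ be thick. Each $X$ has an essentially unique map $X\to L_{\mathcal P}X$ with $L_{\mathcal P}X\in\mathcal P^\perp$ and cone in the localising subcategory $\operatorname{Loc}\mathcal P$. The functor $L_{\mathcal P}$ induces a fully faithful exact functor $\mathcal D/\mathcal P\to D(\mathcal G)$ [N2, §1 and Theorem 2.1]. In this notation $L=L_{\mathcal B}$.

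Suppose $V\in\mathcal H$, $Y\in\mathcal G\cap V^\perp$ and $M\subseteq Y$. The long exact sequence and $\operatorname{Ext}^2=0$ give
$$\operatorname{Hom}(V,M)=0,\qquad \operatorname{Hom}(V,Y/M)\cong\operatorname{Ext}^1(V,M),\qquad\operatorname{Ext}^1(V,Y/M)=0.\tag{2}$$

In the rest of this section $\mathcal P\subseteq\mathcal D$ is thick and $\mathcal W=\mathcal P\cap\mathcal H$. Let $\vec{\mathcal W}$ consist of those $Y\in\mathcal G$ in which every noetherian subobject is contained in a subobject belonging to $\mathcal W$. Clearly $\vec{\mathcal W}\cap\mathcal H=\mathcal W$. The following lemmas are close to Schofield's description of modules over universal localisations [S, §2].

**Lemma 1.** *The class $\vec{\mathcal W}$ contains all directed colimits of objects of $\mathcal W$. It is closed under kernels, cokernels, extensions and coproducts. An object lies in $\operatorname{Loc}\mathcal P$ if and only if all its cohomology objects lie in $\vec{\mathcal W}$.*

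*Proof.* Let $Y=\varinjlim V_i$ with $V_i\in\mathcal W$. Since $V_i$ is noetherian, $\ker(V_i\to Y)=\ker(V_i\to V_j)$ for some $j$. So the image of $V_i$ in $Y$ lies in $\mathcal W$, and $Y\in\vec{\mathcal W}$.

A map $f:Y\to Y'$ in $\vec{\mathcal W}$ is the directed colimit of its restrictions $V\to V'$ to subobjects in $\mathcal W$. Hence its kernel and cokernel lie in $\vec{\mathcal W}$. Closure under coproducts is clear.

Consider $0\to Y'\to Y\to Y''\to0$ with end terms in $\vec{\mathcal W}$, and a noetherian $N\subseteq Y$. Enlarge $N$ so that its image $V''$ in $Y''$ lies in $\mathcal W$. Choose $V'\in\mathcal W$ with $N\cap Y'\subseteq V'\subseteq Y'$. Then $N+V'$ is an extension of $V''$ by $V'$, so it lies in $\mathcal W$.

The complexes with cohomology in $\vec{\mathcal W}$ therefore form a localising subcategory containing $\mathcal P$. Conversely, each $Y\in\vec{\mathcal W}$ is the cokernel of a map between coproducts of objects of $\mathcal W$. It is a summand of the cone of that map, so it lies in $\operatorname{Loc}\mathcal P$. ∎

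**Lemma 2.** *Let $E\to X\to C\to\Sigma E$ be a triangle with $E\in\mathcal D$ and $H^iC\in\vec{\mathcal W}$. Then every noetherian subobject of $Y=H^iX$ is contained in a noetherian subobject $M$ with $Y/M\in\vec{\mathcal W}$.*

*Proof.* The map $g:Y\to H^iC$ has noetherian kernel and cokernel. Choose $V\subseteq H^iC$ in $\mathcal W$ with $V+g(Y)=H^iC$. Then $M_0=g^{-1}(V)$ is noetherian, and $Y/M_0\cong H^iC/V\in\vec{\mathcal W}$.

Given a noetherian $N\subseteq Y$, choose a subobject $M/M_0\in\mathcal W$ of $Y/M_0$ containing the image of $N$. Then $M$ has the required properties. ∎

If $M\subseteq M'$ are two such subobjects, then $M'/M=\ker(Y/M\to Y/M')$ lies in $\vec{\mathcal W}\cap\mathcal H=\mathcal W$. We use this repeatedly.

**Lemma 3.** *For $E\in\mathcal D$, the complex $L_{\mathcal P}E$ has bounded cohomology. If (F) holds and $\mathcal P$ is countably generated, then its cohomology objects are countably generated.*

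*Proof.* Put $Y=H^iL_{\mathcal P}E$. It is a shifted summand of $L_{\mathcal P}E$, so it lies in $\mathcal P^\perp$. For $|i|\gg0$ it is also $H^i$ of the cone of $E\to L_{\mathcal P}E$. Then $Y\in\operatorname{Loc}\mathcal P\cap\mathcal P^\perp=0$.

Now let $V_1,V_2,\ldots\in\mathcal W$ generate $\mathcal P$. By (2) and (F), $\operatorname{Hom}(V_j,Y/M)$ is a finitely generated $k$-module for each noetherian $M\subseteq Y$. So Lemma 2 gives noetherian subobjects $M_1\subseteq M_2\subseteq\cdots$ with $Y/M_n\in\vec{\mathcal W}$, such that all maps $V_j\to Y/M_n$ with $j\le n$ land in $M_{n+1}/M_n$.

Let $Y'=\bigcup_nM_n$. Then $Y/Y'\in\vec{\mathcal W}$, being the cokernel of $\bigoplus_n M_n/M_1\to Y/M_1$. Also $\operatorname{Hom}(V_j,Y/Y')=\varinjlim_n\operatorname{Hom}(V_j,Y/M_n)=0$, and $\operatorname{Ext}^1(V_j,Y/Y')=0$ by (2). Hence $Y/Y'\in\operatorname{Loc}\mathcal P\cap\mathcal P^\perp=0$. ∎

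## 3. From good metrics to chains of wide subcategories

This section does not use (F). The first lemma shows that three shifts suffice to generate a wide subcategory. Related arguments for aisles appear in [SvR].

**Lemma 4.** *Let $\mathcal C\subseteq\mathcal H$ contain $0$ and be closed under extensions. Then*
$$\mathcal H\cap\operatorname{thick}\mathcal C\subseteq\overline{\Sigma^{-1}\mathcal C*\mathcal C*\Sigma\mathcal C}.$$

*Proof.* For $i>j$ we have $\operatorname{Hom}(\Sigma^j\mathcal C,\Sigma^{i+1}\mathcal C)=0$, so $\Sigma^i\mathcal C*\Sigma^j\mathcal C\subseteq\Sigma^j\mathcal C*\Sigma^i\mathcal C$. Also $\Sigma^i\mathcal C*\Sigma^i\mathcal C=\Sigma^i\mathcal C$. Since $*$ is associative, the triangulated subcategory generated by $\mathcal C$ is the union of the classes
$$\mathcal C_{[a,b]}=\Sigma^a\mathcal C*\Sigma^{a+1}\mathcal C*\cdots*\Sigma^b\mathcal C .$$
Thus any $V\in\mathcal H\cap\operatorname{thick}\mathcal C$ is a retract of some $Z\in\mathcal C_{[-a,a]}$ with $a\ge2$.

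Take a triangle $Z'\to Z\to Z''$ with $Z'\in\mathcal C_{[-a,1]}$ and $Z''\in\mathcal C_{[2,a]}$. Since $\operatorname{Hom}(V,Z'')=0$, the object $V$ is a retract of $Z'$. Next take a triangle $Z_1\to Z'\to Z_2$ with $Z_1\in\mathcal C_{[-a,-2]}$ and $Z_2\in\mathcal C_{[-1,1]}$. Since $\operatorname{Hom}(Z_1,V)=0$, the object $V$ is a retract of $Z_2$. ∎

For the rest of this section the metric is good, and $\mathcal W_n=\mathcal T_n\cap\mathcal H$. Since $\Sigma^jB_{n+|j|}\subseteq B_n$, an object $X$ is compactly supported exactly when $\operatorname{Hom}(B_n,X)=0$ for some $n$. We need the familiar identity
$$\operatorname{cone}\big(0\oplus\mathrm{id}:Z\oplus Z'\to Z\oplus Z'\big)\cong Z\oplus\Sigma Z.\tag{3}$$

**Lemma 5.**

1. *$\mathcal W_{n+1}\subseteq\overline{B_n}$.*
2. *$\bigcap_n\mathcal T_n=\mathcal B$.*
3. *A complex $X$ with bounded cohomology is compactly supported if and only if $X\in\mathcal T_n^\perp$ for some $n$.*

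*Proof.* 1. The summand closure of an extension-closed class is extension-closed: add complements to the two end terms of a triangle. So $\mathcal C=\mathcal H\cap\overline{B_{n+1}}$ is extension-closed. It contains $H^0(B_{n+1})$, and $\Sigma^{-1}\mathcal C*\mathcal C*\Sigma\mathcal C\subseteq\overline{B_n}$. Apply Lemma 4.

2. All cohomology objects of an object of $\mathcal B_0$ lie in every $\mathcal W_n$. Hence $\mathcal B\subseteq\bigcap_n\mathcal T_n$. Conversely, let $V\in\bigcap_n\mathcal W_n$. For each $n$ we have $V\in\overline{B_{n+1}}$, so (3) gives $V\oplus\Sigma V\in B_{n+1}*\Sigma B_{n+1}\subseteq B_n$. Thus $V\in\mathcal B$.

3. By (1) there is $a$ such that $\operatorname{Hom}(\Sigma^{-i}\mathcal H,X)=0$ for $|i|>a$. By part 1, $\Sigma^{-i}\mathcal W_{n+a+1}\subseteq\overline{B_n}$ for $|i|\le a$. So $\operatorname{Hom}(B_n,X)=0$ implies $X\in\mathcal T_{n+a+1}^\perp$.

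Conversely, if $Z\in B_{n+a}$ then $H^iZ\in\mathcal W_n$ for $|i|\le a$. So $X\in\mathcal T_n^\perp$ implies $\operatorname{Hom}(B_{n+a},X)=0$. ∎

**Proposition 6.** *Every $X\in\mathfrak S$ has the following properties.*

1. *$X$ has bounded cohomology and lies in $\mathcal T_s^\perp$ for some $s$.*
2. *Each $H^iX$ is the union of noetherian subobjects $M_1\subseteq M_2\subseteq\cdots$ with $M_m/M_n\in\mathcal W_n$ for all $m\ge n$.*

*If the metric is additive, these properties characterise the objects of $\mathfrak S$.*

*Proof.* Write $X=\operatorname{hocolim}E_m$ with $(E_m)$ Cauchy, and suppose $\operatorname{Hom}(B_r,X)=0$.

For boundedness we follow [M1, Proposition 3.1]. Choose $N$ such that the cones of $E_m\to E_{m+1}$ lie in $B_{r+1}$ for $m\ge N$. Let $X'=\Sigma^{-i}H^iX$, a summand of $X$. The inverse systems $\operatorname{Hom}(E_m,X')$ and $\operatorname{Hom}(\Sigma E_m,X')$ are constant for $m\ge N$. The Milnor sequence therefore gives $\operatorname{Hom}(X,X')\cong\operatorname{Hom}(E_N,X')$. This group vanishes for $|i|\gg0$, and then $X'=0$. Lemma 5 now gives property 1.

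For property 2, represent the $E_m$ by bounded below complexes of injectives and the transition maps by chain maps. Directed colimits in $\mathcal G$ are exact, so $X$ is represented by the termwise colimit. In particular $Y=H^iX=\varinjlim H^iE_m$ is countably generated.

Fix $n$. For large $m$ and all $m'\ge m$ we have $H^i\operatorname{cone}(E_m\to E_{m'})\in\mathcal W_n$. Mapping cones commute with colimits, so $H^i\operatorname{cone}(E_m\to X)\in\vec{\mathcal W}_n$ by Lemma 1. Thus Lemma 2 applies to $Y$ and each $\mathcal W_n$.

Choose inductively a noetherian $M_n\subseteq Y$ containing $M_{n-1}$ and the image of $H^iE_n$, with $Y/M_n\in\vec{\mathcal W}_n$. For $m\ge n$ both $Y/M_n$ and $Y/M_m$ lie in $\vec{\mathcal W}_n$. Hence $M_m/M_n\in\mathcal W_n$.

Conversely, let the metric be additive, and let $X$ satisfy 1 and 2, with chains $M_n^i\subseteq H^iX$. Since $\mathcal W_{n+1}\subseteq B_n$, the sequence $\bigoplus_i\Sigma^{-i}M^i_n$ is Cauchy. Its homotopy colimit $X$ is compactly supported by Lemma 5. ∎

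## 4. The stabilisation argument

**Proposition 7.** *Assume (F). Let $\mathcal T_1\supseteq\mathcal T_2\supseteq\cdots$ be thick subcategories of $\mathcal D$, and put $\mathcal W_n=\mathcal T_n\cap\mathcal H$. Let $Y\in\mathcal G\cap\mathcal T_s^\perp$ be the union of noetherian subobjects $M_1\subseteq M_2\subseteq\cdots$ with $M_m/M_n\in\mathcal W_n$ for $m\ge n$. Then there are $N\ge s$ and thick subcategories $\mathcal Q,\mathcal P$ such that:*

1. *$\operatorname{Hom}(\mathcal Q,\mathcal P)=0$ and $\mathcal T_s=\mathcal Q*\mathcal P$;*
2. *$\mathcal P$ is countably generated and $\mathcal P\subseteq\bigcap_n\mathcal T_n$;*
3. *$M_N\in\mathcal Q^\perp$ and $Y/M_N\in\operatorname{Loc}\mathcal P$.*

The proof compares the objects $Y/M_n$ through additive functions, in the spirit of [CB].

*Proof.* **Step 1: the subcategories.** For $n\ge s$ define a function on $\mathcal W_s$ by
$$h_n(V)=\operatorname{length}\operatorname{Ext}^1(V,M_n)=\operatorname{length}\operatorname{Hom}(V,Y/M_n).$$
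The equality comes from (2), which also gives $\operatorname{Hom}(\mathcal W_s,M_n)=0$. By (F), the spaces $U_t=\operatorname{span}_{\mathbb Q}\{h_n:n\ge t\}$ for $t\ge s$ are finite dimensional. They decrease with $t$, so there is $N\ge s$ with $U_t=U_N$ for all $t\ge N$. Put
$$\mathcal Q=\{Z\in\mathcal T_s: M_n\in Z^\perp\text{ for all }n\ge N\},\qquad \mathcal P_t=\operatorname{thick}\{M_m/M_n:m\ge n\ge t\}\quad(t\ge N).$$
Then $\mathcal Q$ is thick and $\mathcal P_t\subseteq\mathcal T_t\cap\mathcal Q^\perp$. An object $V\in\mathcal W_s$ lies in $\mathcal Q$ exactly when all functions in $U_N$ vanish on $V$.

**Step 2: for $t\ge N$, every $V\in\mathcal W_s$ has a map $V\to P^0$ with $P^0\in\mathcal P_t\cap\mathcal H$ and kernel in $\mathcal Q$.**

Choose $t'$ such that $h_t,\dots,h_{t'}$ span $U_t=U_N$, and put $J=\bigoplus_{n=t}^{t'}Y/M_n$. An object $K\in\mathcal W_s$ lies in $\mathcal Q$ exactly when $\operatorname{Hom}(K,J)=0$. By (2), $\operatorname{Ext}^1(\mathcal W_s,J)=0$.

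Let $f_1,\dots,f_d$ generate the $k$-module $\operatorname{Hom}(V,J)$, and let $f:V\to J^d$ have these components. Since $V$ is noetherian, for large $m$ the map $f$ lands in
$$P^0=\Big(\bigoplus_{n=t}^{t'}M_m/M_n\Big)^d\in\mathcal P_t\cap\mathcal H\subseteq\mathcal W_s .$$
So $K=\ker f$ and $V/K$ lie in $\mathcal W_s$. The restriction map $\operatorname{Hom}(V,J)\to\operatorname{Hom}(K,J)$ is surjective because $\operatorname{Ext}^1(V/K,J)=0$. It is zero because it kills each $f_i$. Hence $K\in\mathcal Q$.

**Step 3: $\mathcal T_s=\mathcal Q*\mathcal P_t$ for every $t\ge N$.**

Given $V\in\mathcal W_s$, take $V\to P^0$ as in Step 2, with kernel $K\in\mathcal Q$ and cokernel $V'\in\mathcal W_s$. Apply Step 2 again to get $V'\to P^1$ with kernel $K'\in\mathcal Q$. Let $P$ be the kernel of the composite $P^0\to V'\to P^1$. Then $P\in\mathcal P_t$, and there is an exact sequence
$$0\to K\to V\to P\to K'\to0 .$$
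The cone of $V\to P$ is $K'\oplus\Sigma K\in\mathcal Q$, so $V\in\mathcal Q*\mathcal P_t$. The class $\mathcal Q*\mathcal P_t$ lies in $\mathcal T_s$ and is closed under shifts and finite sums. It therefore equals $\mathcal T_s$.

**Step 4: conclusion.** Let $Z\in\mathcal T_s\cap\mathcal Q^\perp$ and $t\ge N$. Take a triangle $Q\to Z\to P$ with $Q\in\mathcal Q$ and $P\in\mathcal P_t$. Then $Q\in\mathcal Q\cap\mathcal Q^\perp=0$, so $Z\in\mathcal P_t$. Hence
$$\mathcal P_t=\mathcal T_s\cap\mathcal Q^\perp\qquad\text{for all }t\ge N .$$
The right-hand side does not depend on $t$. So $\mathcal P:=\mathcal P_N$ lies in every $\mathcal T_t$. It is countably generated by definition. Finally, $M_N\in\mathcal Q^\perp$ by the definition of $\mathcal Q$, and $Y/M_N=\bigcup_mM_m/M_N\in\operatorname{Loc}\mathcal P$ by Lemma 1. ∎

## 5. Proofs of the theorems

The next lemma handles balls that are not closed under summands.

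**Lemma 8.** *For any metric, every $X\in L(\mathcal D)$ with countably generated cohomology is the homotopy colimit of a Cauchy sequence.*

*Proof.* Put $\mathcal W=\mathcal B\cap\mathcal H$. By Lemmas 1–3, $X$ is bounded, and each $H^iX$ is the union of noetherian subobjects $M^i_1\subseteq M^i_2\subseteq\cdots$ with $M^i_{m+1}/M^i_m\in\mathcal W$. So $X=\operatorname{hocolim}E_m$, where $E_m=\bigoplus_i\Sigma^{-i}M^i_m$ and each map $e_m:E_m\to E_{m+1}$ has cone $Z_m\in\mathcal B$.

Define objects of $\mathcal B$ recursively by
$$F_1=0,\qquad Z'_m=Z_m\oplus\Sigma F_m,\qquad F_{m+1}=\Sigma Z_m'.$$
The sequence with maps $e_m\oplus0:E_m\oplus F_m\to E_{m+1}\oplus F_{m+1}$ still has homotopy colimit $X$. Its consecutive cones are
$$Z_m\oplus\Sigma F_m\oplus F_{m+1}=Z'_m\oplus\Sigma Z'_m .$$
These lie in $\mathcal B_0$ by (3). By the octahedral axiom, so do the cones of all composites. The sequence is therefore Cauchy. ∎

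**Proof of Theorem B.** Let $X\in\mathfrak S$. Take $s$ and chains $M^i_n\subseteq H^iX$ as in Proposition 6. Apply Proposition 7 to the finite sums $Y=\bigoplus_iH^iX$ and $M_n=\bigoplus_iM_n^i$. By Lemma 5, the resulting pair $(\mathcal Q,\mathcal P)$ is a splitting.

The object $E=\bigoplus_i\Sigma^{-i}M_N^i$ lies in $\mathcal D\cap\mathcal Q^\perp$. The cone of $E\to X$ is $\bigoplus_i\Sigma^{-i}(H^iX/M^i_N)$, which lies in $\operatorname{Loc}\mathcal P\subseteq\operatorname{Loc}\mathcal B$. Since $X\in\mathcal T_s^\perp\subseteq\mathcal B^\perp$, we get $X\cong LE$.

Conversely, let $(\mathcal Q,\mathcal P)$ be a splitting with $\mathcal Q*\mathcal P=\mathcal T_n$, and let $E\in\mathcal D\cap\mathcal Q^\perp$. The objects of $\mathcal Q$ are compact, so $\operatorname{Loc}\mathcal P\subseteq\mathcal Q^\perp$. Hence
$$L_{\mathcal P}E\in\mathcal Q^\perp\cap\mathcal P^\perp=\mathcal T_n^\perp\subseteq\mathcal B^\perp,$$
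and therefore $L_{\mathcal P}E=LE$. By Lemma 3 this object is bounded and has countably generated cohomology. It is compactly supported by Lemma 5, so it lies in $\mathfrak S$ by Lemma 8.

Finally, $L$ agrees with $L_{\mathcal P}$ on $\mathcal D\cap\mathcal Q^\perp$, and this category contains $\mathcal P$. Both functors $(\mathcal D\cap\mathcal Q^\perp)/\mathcal P\to\mathcal D/\mathcal P\to D(\mathcal G)$ are fully faithful. This gives the stated equivalence. ∎

**Proof of Theorem A.** The inclusion $\supseteq$ is Lemma 8.

For $\subseteq$, put $B'_n=\bigcap_{|j|\le n}\Sigma^jB_n$, a variant of the "improvement" of [M1, §5]. This is a good metric with the same Cauchy sequences and the same $\mathcal B$. Since $B'_n\subseteq B_n$, its completion contains $\mathfrak S$. Theorem B gives $\mathfrak S\subseteq L(\mathcal D)$. The homotopy colimit of any sequence in $\mathcal D$ has countably generated cohomology, so the formula follows.

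Idempotents split in $D(\mathcal G)$. It remains to show that if $X=X'\oplus X''\in\mathfrak S$, then $X'\in\mathfrak S$. The summand $X'$ is bounded, compactly supported, lies in $\mathcal B^\perp$, and has countably generated cohomology. We must show $X'\in L(\mathcal D)$.

Put $\mathcal W=\mathcal B\cap\mathcal H$. Write $H^iX=Y=Y'\oplus Y''$, and let $e$ be the projection onto $Y''$. By Lemma 2 there are noetherian $M,\tilde M\subseteq Y$ with $eM\subseteq\tilde M$ and $Y/M,\ Y/\tilde M\in\vec{\mathcal W}$. The map $Y/M\to Y/\tilde M$ induced by $e$ has cokernel $Y'/N^i$, where $N^i=(1-e)\tilde M$ is noetherian. So $Y'/N^i\in\vec{\mathcal W}$ for each $i$, and $X'\cong L(\bigoplus_i\Sigma^{-i}N^i)$. ∎

## 6. Consequences

**Corollary 9.** *Assume (F), and suppose that the inclusion $\mathcal B\to\mathcal D$ has a right adjoint, for example that $\mathcal B=0$. Then $\mathfrak S$ consists of the compactly supported objects of $\mathcal D$. For a good metric, $\mathfrak S=\bigcup_n\mathcal D\cap\mathcal T_n^\perp$.*

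*Proof.* Here $L(\mathcal D)\subseteq\mathcal D$, so $\mathfrak S\subseteq\mathcal D$ by Theorem A. Constant sequences are Cauchy, which gives the first claim. Lemma 5 gives the second. ∎

In finite representation type there are finitely many thick subcategories, and all their inclusions have right adjoints. So Corollary 9 contains [M1, Theorem 1.1].

*Remark.* For metrics that are not good, [M1, §3] gives the completion in finite type as $\mathcal D\cap(\bigcap_nB_n)^\perp$. That formula can fail if the balls are not closed under summands. Let $A$ be a field, and let $B_n$ consist of $0$ and the vector spaces of dimension at least $n$ in degree $0$. Then $\bigcap_nB_n=0$, but $\mathfrak S=0$.

**Corollary 10.** *Let $A$ be a finite dimensional hereditary algebra over any field, and let the metric be good.*

1. *$\mathfrak S=L(\mathcal D)$ if and only if $(\mathcal T_n)$ is eventually constant and $\mathcal B$ is countably generated.*
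2. *Suppose that $A$ is connected and tame and that the condition in part 1 fails. Then $\mathfrak S=\mathcal R\cap\mathcal B^\perp$, where $\mathcal R$ is the thick subcategory generated by the regular modules.*

*Proof.* 1. If the condition holds, then $(0,\mathcal B)$ is a splitting, and Theorem B applies.

Conversely, suppose $LA\in\mathfrak S$. By the proof of Theorem B, $LA\cong LE=L_{\mathcal P}E\in\mathcal T_n^\perp$ for some $E\in\mathcal D$, some $n$, and some countably generated $\mathcal P\subseteq\mathcal B$. The isomorphism $A\cong E$ in $\mathcal D/\mathcal B$ is a roof of two maps with cones in $\mathcal B$. Add these cones to $\mathcal P$. This does not change $L_{\mathcal P}E$, and now $L_{\mathcal P}A\in\mathcal T_n^\perp$.

Since $A$ generates $\mathcal D$, we get $L_{\mathcal P}(\mathcal D)\subseteq\mathcal T_n^\perp$. For $Z\in\mathcal T_n$ it follows that $\operatorname{End}(L_{\mathcal P}Z)\cong\operatorname{Hom}(Z,L_{\mathcal P}Z)=0$, so $Z\in\mathcal P$. Thus $\mathcal T_n=\mathcal P=\mathcal B$.

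2. We use the standard structure of tame hereditary algebras [DR, R]:

* The regular modules split into mutually orthogonal tubes. Each is a uniserial category with finitely many simples and finitely many wide subcategories.
* Almost all tubes are homogeneous, meaning that they have one simple. A homogeneous tube has no proper nonzero wide subcategory, and its perpendicular category in $\mathcal D$ lies in $\mathcal R$.
* A non-regular indecomposable module is exceptional, and its perpendicular category is of finite type.

By the last fact, a thick subcategory not contained in $\mathcal R$ is generated by an exceptional sequence. A descending chain of such subcategories stabilises, because the length of the sequence drops at each proper inclusion. So our hypothesis forces $\mathcal T_n\subseteq\mathcal R$ for large $n$. After discarding finitely many balls, this holds for all $n$.

On any finite set of tubes, $\mathcal T_n$ agrees with $\mathcal B$ for large $n$. Hence $\mathcal R\cap\mathcal B^\perp\subseteq\mathfrak S$.

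Let $(\mathcal Q,\mathcal P)$ be a splitting of $\mathcal T_n$. If $\mathcal P$ contained every homogeneous tube in $\mathcal T_n$, then $\mathcal P$ and $\mathcal T_n$ would differ in only finitely many tubes, and the condition in part 1 would hold. So some homogeneous tube in $\mathcal T_n$ is orthogonal to $\mathcal P$, and hence lies in $\mathcal Q$. Thus $\mathcal D\cap\mathcal Q^\perp\subseteq\mathcal R$, and Theorem B gives $\mathfrak S\subseteq L(\mathcal R)$.

It remains to show that $LE\in\mathcal R$ for $E$ in a tube $\mathbf t$ with $r$ simples. Put $\mathcal V=\mathcal B\cap\mathbf t$. Since the tubes are orthogonal, $LE=L_{\operatorname{thick}\mathcal V}E$. So $Y=H^iLE$ lies in $\vec{\mathbf t}\cap\mathcal V^\perp$, and $Y/M\in\vec{\mathcal V}$ for some $M\in\mathbf t$.

The subobjects of $Y/M$ in $\mathcal V$ have bounded Loewy length in $\mathbf t$. This is clear if all indecomposables of $\mathcal V$ have length less than $r$. Otherwise one of them maps nontrivially to every indecomposable of length at least $r$, so all subobjects of $Y$ in $\mathbf t$ have Loewy length less than $r$.

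Consequently $Y/M$ is the sum of the images of all maps from finitely many objects $V\in\mathcal V$. Each $\operatorname{Hom}(V,Y/M)$ is finite dimensional by (2). So $Y$ is finite dimensional and lies in $\mathbf t$. ∎

## 7. Wild type and sharpness

In this section $k$ is an infinite field.

Let $A$ be the path algebra of the quiver with two vertices and three parallel arrows. For a nonzero subspace $U\subseteq k^3$, let $R_U$ be the representation given by the three coordinate maps $U\to k$. Then $\operatorname{Hom}(R_U,R_{U'})$ is $k$ if $U\subseteq U'$, and is $0$ otherwise. With $u=\dim U$ and $u'=\dim U'$, the Euler form is $\chi(R_U,R_{U'})=uu'+1-3u$. For points $p$ and lines $\ell,\ell'$ of $\mathbb P^2$ this gives
$$R_\ell\in R_p^\perp\iff p\notin\ell,\qquad\chi(R_\ell,R_{\ell'})=-1 .$$
Recall that a set of pairwise Hom-orthogonal bricks is the set of simple objects of the wide subcategory it generates [R, §1].

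**Example 11 (continuum many completions with $\mathcal B=0$).** Fix distinct lines $\ell_0,\ell_1,\ldots$ through a point $o$, and a nonempty set $I$ of indices. Choose distinct points $p_1,p_2,\ldots$ in $\bigcup_{i\in I}\ell_i\setminus\{o\}$, with infinitely many on each $\ell_i$ for $i\in I$. Put
$$B_n=\mathcal Q_n:=\operatorname{thick}\{R_{p_j}:j\ge n\}.$$
By the Jordan–Hölder theorem, $\mathcal B=0$. By Corollary 9, $R_{\ell_i}\in\mathfrak S$ if and only if $i\notin I$. So additive good metrics with $\mathcal B=0$ give at least $2^{\aleph_0}$ different subcategories $\mathfrak S$. For a connected tame algebra they give at most two, by Corollary 10.

**Example 12 (failure of the dichotomy).** Take $I=\{2\}$ above. Put $\mathcal P=\operatorname{thick}R_{\ell_0}$, which lies in $\mathcal Q_n^\perp$, and
$$B_n=\operatorname{thick}(\mathcal Q_n,\mathcal P)=\mathcal Q_n*\mathcal P .$$
Again by Jordan–Hölder, this chain is strictly decreasing with intersection $\mathcal B=\mathcal P$. So $\mathfrak S\ne L(\mathcal D)$ by Corollary 10.

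The pair $(\mathcal Q_1,\mathcal P)$ is a splitting and $R_{\ell_1}\in\mathcal Q_1^\perp$. By Theorems A and B, $Y=H^0LR_{\ell_1}$ lies in $\mathfrak S$. Since $\operatorname{Hom}(R_{\ell_0},R_{\ell_1})=0$, Lemma 1 shows that $R_{\ell_1}$ embeds in $Y$ with quotient in $\operatorname{Loc}\mathcal P$.

If $Y$ were finite dimensional, its dimension vector would be $m\cdot(2,1)$ with $m\ge1$. Then $\chi(R_{\ell_0},Y)=-m\neq0$, contradicting $Y\in\mathcal P^\perp$. So this completion is neither contained in $\mathcal D$ nor equal to $L(\mathcal D)$.

**Example 13 (Ext-finiteness cannot replace (F)).** Let $\mathcal G$ be the category of representations of $0\leftarrow1\leftarrow2\leftarrow\cdots$, so that $\mathcal H$ consists of the finite dimensional ones. Let $B_n=\mathcal T_n$ be generated by the simples at the vertices $\ge n$. Then $\mathcal B=0$ and $L(\mathcal D)=\mathcal D$.

The representation $Y=(k\leftarrow k\leftarrow\cdots)$ with identity maps is the injective envelope of the simple at $0$. So it lies in $\mathcal T_1^\perp$. Its subrepresentations $M_n$ supported on $\{0,\dots,n-1\}$ satisfy the condition in Proposition 6. Hence $Y\in\mathfrak S$, although $Y\notin L(\mathcal D)$.

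**Example 14 (failure in global dimension two).** Let $\Lambda=k[x]/(x^2)$ and $A=\operatorname{End}_\Lambda(\Lambda\oplus k)$. This Auslander algebra has global dimension two and an idempotent $e$ with $eAe=\Lambda$. Let $B_n\subseteq D^b(\operatorname{mod}A)$ consist of the objects isomorphic to bounded complexes over $\operatorname{add}eA$ in degrees $\le-n$. This is a good metric with $\mathcal B=0$.

The complex $X=(\cdots\xrightarrow{x}eA\xrightarrow{x}eA)$, ending in degree $0$, is the homotopy colimit of its brutal truncations, which form a Cauchy sequence. For $i>0$ we have $\operatorname{Hom}(\Sigma^ieA,X)=H^{-i}(Xe)=0$, so $X$ is compactly supported. Thus $X\in\mathfrak S$. But $X$ is an unbounded minimal complex of projectives, so it does not lie in $L(\mathcal D)=D^b(\operatorname{mod}A)$.
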